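\documentclass[prx,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{Angle-free quantum signal processing with asymptotically optimal
queries and normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum signal processing (QSP) applies a bounded Laurent polynomial of
degree $d$ to a black-box unitary with $d$ queries and no loss of amplitude,
once its rotation angles have been computed classically. Alase's angle-free
circuit reads the function from an oracle instead, at the price of $3d$ to
$4d$ queries and a normalization of $\sqrt2$. We show that both overheads can
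be made arbitrarily small at the same time. For any $\gamma,\delta\in(0,1]$
and $d\ge4/\gamma$, a single circuit block encodes every such polynomial
exactly, with normalization $1+\delta$, fewer than $(1+\gamma)d$ queries, and
$\tilde O(\gamma^{-1}\delta^{-1/2})$ calls to the function oracle. The number
of calls does not grow with $d$, and the gate count and classical cost are
polylogarithmic in $d$. For a general bounded function, the error is within a
factor independent of $d$ of the best degree-$d$ approximation error. The
circuit carries out layer stripping coherently, so no angles are computed. We
also prove that $D$ queries and $q$ calls must satisfy
$qD=\Omega(d/\sqrt\delta)$. Our dependence on $\delta$ is therefore optimal up
to a logarithm, and no one-call circuit can achieve the result.
\end{abstract}

\maketitle

\section{Introduction}

Quantum signal processing (QSP) turns a black-box unitary $U$ into a block
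encoding of $f(U)$, for a function $f$ on the unit circle
$S^1$~\cite{LC17,GSLW19}. Through qubitization~\cite{LC19} it also yields
functions of Hermitian matrices and singular value transformations. Two
numbers govern its cost inside a larger algorithm. One is the number of
queries to $U$. The other is the normalization $\alpha$, since the circuit
applies $f(U)/\alpha$.

We first recall the conventional approach. A Laurent polynomial of degree $d$
bounded by one can be implemented with $\alpha=1$ and $d$ uses each of c-$U$
and c-$U^\dagger$~\cite{MW24}. Both numbers are optimal. The rotation angles
of this circuit are found classically, by layer stripping~\cite{Haa19},
Riemann--Hilbert factorization~\cite{ALMTW24}, or a fast inverse nonlinear
Fourier transform~\cite{NSYL25}. The last method is nearly linear in $d$. Any
method that lists the angles takes time $\Omega(d)$, and it has to be rerun
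for each new function.

Alase~\cite{Ala25} removed this step. His circuit calls a diagonal encoding
of $f$ once, between two rounds of phase estimation, and can be written down
in time $\mathrm{polylog}(d)$. It has $\alpha=\sqrt2$ and makes $4d-1$ uses
each of c-$U$ and c-$U^\dagger$, which a remark in that paper lowers to $3d$.
Its error is $1+\sqrt2$ times the best degree-$d$ approximation error.

Several later works are related. Ko~\cite{Ko26} compiles the diagonal
encoding of a given polynomial in time $O(d\log d)$. Wang et
al.~\cite{WZDCG26} study commuting Hermitian operators and use a smoothed
Fourier grid to obtain exact encodings with $\alpha=1+\delta$; for one
variable their general construction takes $O(d/\sqrt\delta)$ queries.
Low~\cite{Low26} uses optimized clock states to compile transfer functions
with normalization close to one. This gives a leading query constant
$1+\delta$ for Hamiltonian simulation, but it starts from a unitary
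realization designed for the target function. To our knowledge, no circuit
that sees $f$ only through an oracle has reached $(1+o(1))d$ queries, or has
combined $\alpha=1+o(1)$ with $O(d)$ queries.

In this paper we reach $(1+o(1))d$ queries and $\alpha=1+o(1)$ together. There
are three steps. First, we rewrite the polynomial as a matrix polynomial of
small degree in $U^L$. Second, we implement that matrix polynomial by a
\emph{sweep}, in which the rotations of QSP are replaced by tests for
membership in subspaces defined by the oracle. Third, we express the error of
these tests as an explicit operator and subtract it, which makes the encoding
exact. We then prove that circuits with one oracle call cannot match this.

Some ingredients are borrowed. The first step is the polyphase, or
pseudocirculant, form of a digital filter~\cite{VM88}. Matrix-valued QSP with
classically computed gates appears in Ref.~\cite{LLL26}. The subspaces in the
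second step come from unitary couplings~\cite{AA66} and the scattering theory
of CMV matrices~\cite{PVY09}, and are close to those behind
Ref.~\cite{ALMTW24}. The tests use a Dolph--Chebyshev filter, as in
Ref.~\cite{CAS22}. What is new is their use as a circuit acting on the
function oracle, the exact correction, and the lower bound on $qD$.

Section~\ref{sec:results} states the results. Section~\ref{sec:qsp} builds
the circuit, and Sec.~\ref{sec:lower} proves the lower bounds.
Section~\ref{sec:fhm} treats Hermitian matrices and singular values, and
Sec.~\ref{sec:conclusion} lists what remains open.

\section{Results and discussion}
\label{sec:results}

We work in the setting of Ref.~\cite{Ala25}, with the grid size left free.
Throughout, $\norm f_\infty=\sup_{S^1}\abs f$, and ``degree $d$'' means degree
at most $d$.

\begin{definition}[Diagonal encoding]
Let $\norm f_\infty\le1$, let $N$ be a power of two, and put
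$z_l=e^{2\pi il/N}$. A unitary $U_{f,N}$ on an $N$-dimensional index register
and $O(\log N)$ ancillas encodes $f$ if
\begin{equation}
\bra{l'}\bra0U_{f,N}\ket l\ket0=\delta_{ll'}f(z_l),\qquad 0\le l,l'<N.
\end{equation}
A \emph{call} is one use of $U_{f,N}$ or its inverse, possibly controlled.
\end{definition}

\begin{definition}[Block encoding~\cite{GSLW19}]
A circuit $\mathcal C$ is an $(\alpha,m,\varepsilon)$-block encoding of $A$ if
$\norm{A-\alpha\bra{0^m}\mathcal C\ket{0^m}}\le\varepsilon$.
\end{definition}

\begin{definition}[Best approximation error]
$E_d(f)$ is the minimum of $\norm{f-p}_\infty$ over Laurent polynomials $p$
of degree $d$.
\end{definition}

A \emph{query} is one use of c-$U$, c-$U^\dagger$, or the directionally
controlled gate $W=\ket0\!\bra0\otimes U+\ket1\!\bra1\otimes U^\dagger$. A
circuit with $D$ queries thus needs at most $D$ uses each of c-$U$ and
c-$U^\dagger$. Arbitrary one- and two-qubit gates are allowed, and classical
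cost is counted in arithmetic operations. Our main result is the following.

\begin{theorem}[QSP]
\label{thm:main}
Let $2\le L\le d$ with $L$ a power of two, let $0<\delta\le1$, and put
$\nu=\lceil d/L\rceil$. There are an integer
$k=O(\delta^{-1/2}\log(2\nu/\delta))$, a grid size $N=O(kd)$, and a circuit
independent of $f$ and $U$ that uses
\begin{equation}
D=(\nu+1)L<d+2L\ \text{ queries},\qquad q=O(\nu k)\ \text{ calls to }U_{f,N},
\end{equation}
and $O(q\log^2N)$ other gates. For every $f$ with $\norm f_\infty\le1$, it is
a $(1+\delta,\,O(\log N),\,O(q^2)E_d(f))$-block encoding of $f(U)$. In
particular, it is exact for Laurent polynomials of degree $d$. Its description
can be computed in time $\mathrm{poly}(q,\log N)$.
\end{theorem}

For $4/d\le\gamma\le1$, choose $L\in(\gamma d/4,\gamma d/2]$. Then
\begin{equation}
D<(1+\gamma)d,\qquad
q=O\Big(\frac1{\gamma\sqrt\delta}\log\frac2{\gamma\delta}\Big).
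\end{equation}
For fixed $\gamma$ and $\delta$, the circuit makes $O(1)$ calls, uses
$O(\log d)$ ancillas and $O(\log^2d)$ gates, and has error $O(E_d(f))$. These
are the scalings of Ref.~\cite{Ala25}. Taking $\gamma=\delta=1/\log d$ gives
$(1+o(1))d$ queries and $\alpha=1+o(1)$, with all other costs
polylogarithmic. At the other extreme, $L=2$ gives at most $d+3$ queries, with
$\tilde O(d/\sqrt\delta)$ calls. Table~\ref{tab:compare} summarizes the
comparison.

\begin{table}[h]
\caption{Implementing a Laurent polynomial of degree $d$ bounded by one. The
last row is for fixed $\gamma,\delta>0$. The cost of building the oracle is
not included.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & Uses each of c-$U$, c-$U^\dagger$ & $\alpha$ & Calls & Classical cost\\
\hline
Conventional QSP~\cite{MW24} & $d$ & $1$ & -- & $\Omega(d)$\\
Alase~\cite{Ala25} & $4d-1$, or $3d$ & $\sqrt2$ & $1$ & $\mathrm{polylog}(d)$\\
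Theorem~\ref{thm:main} & $<(1+\gamma)d$ & $1+\delta$ & $O(1)$ &
$\mathrm{polylog}(d)$
\end{tabular}
\end{ruledtabular}
\end{table}

The factor $q^2$ in the error matters little when $E_d(f)$ decays
exponentially. For rougher functions it can be moved to a third-order term.

\begin{theorem}[Error constant]
\label{thm:error}
Let $s\ge1$ be an integer, $\beta=\sqrt{1+2d/s}$, and
$\Lambda=\min\{\beta,\,3+2\ln\beta\}$. Theorem~\ref{thm:main} remains true
with $d+s$ in place of $d$, with $q=O(\nu k\beta/\delta)$, and with error
\begin{equation}
\varepsilon\le(1+\Lambda)E_d(f)+O(\beta q^2)\,E_d(f)^3 .
\end{equation}
\end{theorem}

For $8/d\le\gamma\le1$, take $s=\lceil\gamma d/4\rceil$ and
$L\in(\gamma d/8,\gamma d/4]$. Then $D<(1+\gamma)d$, and the leading error
constant is at most $4+\ln(1+8/\gamma)$. The choice $s=2d$ recovers Alase's
constant $1+\sqrt2$ at leading order, now with $\alpha=1+\delta$.

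Compared with Ref.~\cite{Ala25}, we make more calls, use a finer grid, and
have an error constant that grows as $\gamma\to0$. The next theorem shows that
each of these changes is forced.

\begin{theorem}[Lower bounds]
\label{thm:lower}
Consider a circuit independent of $f$ and $U$, with normalization
$\alpha\ge1$, $D$ queries, and $q$ calls to $U_{f,N}$ for some $N$. The
guarantees below are assumed for every $U$ and every diagonal encoding with
one ancilla.
\begin{enumerate}
\item[(i)] Let $0<\delta\le1/4$ and $\alpha\le1+\delta$. If the error is at
most $\delta$ for all Laurent polynomials of degree $d$ bounded by one, then
$D\ge d$ and $qD\ge d/(500\sqrt\delta)$.
\item[(ii)] If the circuit is exact on those polynomials and has error at most
$(\Lambda'+o(1))E_d(f)$ as $E_d(f)\to0$, then
$\min\{\Lambda',\alpha q\}\ge\frac18\ln\frac{2d+1}{D-d+1}$.
\item[(iii)] If the circuit is exact on those polynomials and $N=4d$, then
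$\alpha\ge\sqrt2$.
\end{enumerate}
\end{theorem}

By (i), a one-call circuit needs $\Omega(d/\sqrt\delta)$ queries, whatever
window or interpolation rule it uses. Also by (i), the number of calls in
Theorem~\ref{thm:main} is optimal for fixed $\gamma$, up to the factor
$\log(2/\delta)$. By (ii), the growth $\log(1/\gamma)$ of the error constant
in Theorem~\ref{thm:error} is optimal.

Finally, the construction carries over to functions of Hermitian matrices
(FHM).

\begin{theorem}[FHM]
\label{thm:fhm}
Let $g:[-1,1]\to\mathbb C$ satisfy $\abs g\le1$, and set
$f(e^{i\theta})=g(\cos\theta)$. Let $U_H$ be a self-inverse $(1,m,0)$-block
encoding of a Hermitian matrix $H$. Then $g(H)$ can be block encoded with the
normalization, error and number of calls in Theorem~\ref{thm:main} or
Theorem~\ref{thm:error}. The circuit uses $U_H$ exactly $D$ times, and only
two of these uses are controlled. It has $m+O(\log N)$ ancillas and
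$O(Dm+q\log^2N)$ other gates.
\end{theorem}

No parity or reality condition is placed on $g$.

\section{Quantum signal processing by a coherent sweep}
\label{sec:qsp}

We treat Laurent polynomials first and general functions afterwards. Every
gate that touches the system is a controlled power of $U$, so we may replace
$U$ by an eigenvalue $z$.

We say that an operator $A$ has \emph{weight} $\alpha$ if we have a circuit
whose block is exactly $A/\alpha$. Rectangular operators are included by
fixing some qubits to $\ket0$ on one side. A small weight is more than a small
norm, and the exactness of our circuit depends on the difference. We use the
following standard rules~\cite{GSLW19}.
\begin{itemize}
\item A weight can be raised by rotating one extra qubit, and it is unchanged
by taking the adjoint.
\item Weights add under linear combination and multiply under products. The
terms of a sum can share work qubits. So can the factors of a product, if a
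counter records each time the work qubits leave $\ket0$~\cite{LW18}.
\item Suppose that a Hermitian $A$ has a self-inverse encoding of weight one,
and let $T_j$ be the Chebyshev polynomials. Then $\sum_{j\le k}\pi_jT_j(A)$
has weight $\sum_j\abs{\pi_j}$, with $k$ controlled uses of the encoding. Only
reflections and the preparation of the coefficients are needed~\cite{LC19}.
\end{itemize}

The first lemma lowers the degree from $d$ to $\nu$.

\begin{lemma}
\label{lem:polyphase}
Let $f(z)=\sum_{\abs n\le d}c_nz^n$, and put $c_n=0$ for $\abs n>d$. Define
$L\times L$ matrices by $(P_j)_{r'r}=c_{jL+r'-r}$ for $0\le r,r'<L$, and let
$P(w)=\sum_jP_jw^j$. Then $P_j=0$ for $\abs j>\nu$, and
\begin{equation}
f(z)=\bra{u_z}P(z^L)\ket{u_z},\qquad
\ket{u_z}=\frac1{\sqrt L}\sum_{r=0}^{L-1}z^{L/2-r}\ket r .
\end{equation}
The state $\ket{u_z}$ can be prepared with $L/2$ queries.
\end{lemma}

\begin{proof}
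If $\abs j>\nu$, then $\abs{jL+r'-r}>\nu L\ge d$. For fixed $r'$, every
integer is uniquely of the form $jL+r'-r$. Hence
$\sum_{j,r}c_{jL+r'-r}z^{jL-r}=z^{-r'}f(z)$, which says
$P(z^L)\ket{u_z}=f(z)\ket{u_z}$. In terms of the bits $r_t$ of $r$,
\begin{equation}
L/2-r=(1-r_0)+\sum_{t=1}^{\log_2L-1}2^{t-1}(1-2r_t).
\end{equation}
The phases therefore take one c-$U$ and $L/2-1$ uses of $W$.
\end{proof}

It remains to block encode $P(w)$ at $w=z^L$. We will do this with $2\nu$ uses
of the gate $W^{L/2}$, which applies $w^{\pm1/2}=z^{\pm L/2}$.

Put $\lambda=(1+\delta/3)^{-1}$, and let $k\ge1$ be an integer to be fixed
later. Let $M$ be the least power of two with
\begin{equation}
\label{eq:M}
M\ge4(k+1)\nu ,
\end{equation}
and set $N=ML$. We use a clock register $\mathbb C^N$ with cyclic shift
$S\ket x=\ket{x+1}$. Write $x=jL+r$, with \emph{block index}
$-M/2\le j<M/2$ and $0\le r<L$. The symbol $\ket j$ denotes the embedding of
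$\mathbb C^L$ as block $j$, and $X=S^L$ shifts the blocks. Let $F=f(S)$. For
$f$ as in Lemma~\ref{lem:polyphase},
\begin{equation}
\label{eq:banded}
F=\sum_{\abs j\le\nu}X^j\otimes P_j .
\end{equation}

We need a dilation of $\lambda F$ that commutes with $S$. XOR the index into a
fresh register, apply $U_{f,N}$ to that register, and XOR again. The result is
a diagonal encoding that preserves the index. Conjugate it by the Fourier
transform, and rotate one more qubit to multiply its block by $\lambda$. This
gives a unitary $\mathcal U$ that commutes with $S$. Let $K$ be the isometry
that appends the ancillas in $\ket0$, and let $J=\mathcal UK$. Both have weight
one, both intertwine the shifts, and
\begin{equation}
\label{eq:JK}
J^\dagger J=K^\dagger K=1,\qquad K^\dagger J=\lambda F .
\end{equation}
Let $C_a$ project onto the blocks $j\ge a$, and define
\begin{equation}
A_a=JC_aJ^\dagger,\qquad B_b=KC_bK^\dagger,\qquad Y_{a,b}=A_a+B_b .
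\end{equation}
The operators $A_a$ and $B_b$ are projectors. We test for the kernel of
$Y_{a,b}$ with
\begin{equation}
R_{a,b}=\rho(1-Y_{a,b})^2,\qquad \rho(x)=\tau\,T_k(x/\lambda),\qquad
\tau=1/T_k(1/\lambda).
\end{equation}
Since $\rho(1)=1$, the operator $R_{a,b}$ is the identity on that kernel.

\begin{lemma}
\label{lem:test}
The Chebyshev coefficients of $\rho$ are nonnegative and sum to one. With
$O(k)$ calls, one can block encode with weight one the operator
\begin{equation}
\mathrm{Test}_{a,b}=R_{a,b}\otimes1+(1-R_{a,b})\otimes\sigma_x ,
\end{equation}
whose second factor acts on a flag qubit. In particular, $R_{a,b}$ and
$1-R_{a,b}$ have weight one.
\end{lemma}

\begin{proof}
Taylor's formula gives
$T_k(x/\lambda)=\sum_t(1/\lambda-1)^tx^tT_k^{(t)}(x)/t!$. Differentiation and
multiplication by $x$ both preserve nonnegativity of Chebyshev coefficients.
The coefficients of $\rho$ sum to $\rho(1)=1$.

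The operator $1-Y_{a,b}$ is the average of the reflections $1-2A_a$ and
$1-2B_b$. It therefore has a self-inverse encoding of weight one. So some
unitary $\mathcal G$ with $O(k)$ calls has block $\rho(1-Y_{a,b})$. Apply
$\mathcal G$, flip the flag unless the work qubits of $\mathcal G$ are in
$\ket0$, and apply $\mathcal G^\dagger$. The resulting block is
$\mathrm{Test}_{a,b}$.
\end{proof}

We can now define the sweep. In step $b$, start the flag in $\ket0$ and apply
$\mathrm{Test}_{1,b}$. Then apply $w^{-1/2}$ if the flag is $0$, and
$w^{1/2}X^\dagger$ if it is $1$. Finally, apply $\mathrm{Test}_{0,b}$ and
select flag $1$. The step uses $W^{L/2}$ once. Its block is $w^{-1/2}V_b(w)$,
where
\begin{equation}
\label{eq:step}
V_b(w)=(1-R_{0,b})R_{1,b}+R_{0,b}\,wX^\dagger\,(1-R_{1,b}).
\end{equation}
We run the steps $b=\nu,\nu-1,\dots,-\nu+1$ between the isometries
$\mathcal I=J\ket0$ and $\mathcal O=K\ket{-\nu}$. This gives weight one to
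\begin{equation}
\label{eq:sweep}
\tilde P(w)=w^{-\nu}\,\mathcal O^\dagger\,
V_{-\nu+1}(w)\cdots V_\nu(w)\,\mathcal I ,
\end{equation}
which is a Laurent polynomial of degree $\nu$ in $w$.

The following picture motivates the definition, although the proof does not
rely on it. Let $\mathcal M_{a,b}$ be the range of $Y_{a,b}$, and imagine
exact tests on an infinite clock. Before step $b$, the state lies in
$\mathcal M_{0,b}\ominus\mathcal M_{1,b+1}$. The first test splits it into two
orthogonal parts. One part is shifted down by a block and collects a factor
$w$. The two parts remain orthogonal, so the second test can erase the flag.
The state then lies in $\mathcal M_{0,b-1}\ominus\mathcal M_{1,b}$. At the
start, the coefficients $P_j$ are spread over $2\nu+1$ blocks. At the end, they
have been gathered in one block with the right powers of $w$.

The next lemma shows that the tests act like nested projectors, up to terms of
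small weight. Set $\eta=8k^2\tau^2$.

\begin{lemma}
\label{lem:nest}
The operators $R_{a,b}A_a$ and $R_{a,b}B_b$ have weight $\sqrt2\tau^2$. If
$a\le a'$ and $b\le b'$, then $R_{a,b}(1-R_{a',b'})$ has weight $\eta$. Each
of these encodings takes $O(k)$ calls.
\end{lemma}

\begin{proof}
With one auxiliary qubit, define
\begin{equation}
\Theta_{a,b}=\bra0\otimes JC_a+\bra1\otimes KC_b,\qquad
\mathsf F=\ket1\!\bra0\otimes C_bFC_a+\ket0\!\bra1\otimes C_aF^\dagger C_b .
\end{equation}
The operator $\Theta_{a,b}$ has weight $\sqrt2$: apply $JC_a$ or $KC_b$
according to the qubit, then project the qubit on $\ket+$. The Hermitian
dilation $\mathsf F$ has a self-inverse encoding of weight one.
Equation~\eqref{eq:JK} gives
$(1-Y_{a,b})\Theta_{a,b}=-\lambda\Theta_{a,b}\mathsf F$. Hence
\begin{equation}
R_{a,b}\Theta_{a,b}=\tau^2\,\Theta_{a,b}\,T_k(\mathsf F)^2 ,
\end{equation}
which has weight $\sqrt2\tau^2$. The first claim follows from
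$A_a=\Theta_{a,b}(\ket0\otimes J^\dagger)$ and
$B_b=\Theta_{a,b}(\ket1\otimes K^\dagger)$. Since
$Y_{a',b'}=\Theta_{a,b}\Theta_{a',b'}^\dagger$, the operator
$R_{a,b}Y_{a',b'}$ has weight $2\tau^2$.

Now write $1-R_{a',b'}=Y_{a',b'}\,h(1-Y_{a',b'})$, where
$h(x)=(1-\rho(x)^2)/(1-x)$. By Lemma~\ref{lem:test}, $\rho^2$ is a convex
combination of $T_0,\dots,T_{2k}$. Fej\'er's identity reads
\begin{equation}
\frac{1-T_t(x)}{1-x}=\sum_{\abs u<t}(t-\abs u)\,T_{\abs u}(x),
\end{equation}
and its coefficients sum to $t^2$. So $h(1-Y_{a',b'})$ has weight $4k^2$.
Multiplying the two weights gives $\eta$.
\end{proof}

The clock is cyclic, so we must check that the sweep does not see the point
where it wraps around. Define $Q_b=R_{1,b+1}-R_{0,b}$.

\begin{lemma}
\label{lem:local}
Let $f$ be a Laurent polynomial of degree $d$. Then:
\begin{enumerate}
\item[(a)] $X^\dagger(R_{1,b+1}-R_{1,b})=(R_{0,b}-R_{0,b-1})X^\dagger$ for
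$-\nu<b\le\nu$;
\item[(b)] $Q_\nu J\ket j=0$ for $j<0$;
\item[(c)] $R_{1,\nu+1}\mathcal I=\mathcal I$ and
$R_{1,-\nu+1}\mathcal O=\mathcal O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal L_t$ be the sum of the ranges of $J\ket j$ and $K\ket j$ over
$\abs j\le t$. Suppose that $t+\nu<M/2$. By Eqs.~\eqref{eq:banded}
and~\eqref{eq:JK}, both $J^\dagger$ and $K^\dagger$ map $\mathcal L_t$ into the
blocks $\abs j\le t+\nu$. On those blocks $X^\dagger C_a=C_{a-1}X^\dagger$.
Therefore
\begin{equation}
\label{eq:cov}
Y_{a,b}\mathcal L_t\subseteq\mathcal L_{t+\nu},\qquad
X^\dagger Y_{a,b}=Y_{a-1,b-1}X^\dagger\ \text{ on }\mathcal L_t .
\end{equation}
Each $R$ is the same polynomial of degree $2k$ in the corresponding $Y$. A
difference $R-R'$ is thus a fixed linear combination of the operators
$Y^u(Y-Y')Y'^{\,v}$ with $u+v<2k$.

(a) Here $Y_{1,b+1}-Y_{1,b}=-K\ket b\!\bra bK^\dagger$, so each such operator
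equals
\begin{equation}
-\big(Y_{1,b+1}^uK\ket b\big)\big(Y_{1,b}^vK\ket b\big)^\dagger .
\end{equation}
Since $2k\nu<M/2$, Eq.~\eqref{eq:cov} applies to both factors. Conjugation by
$X^\dagger$ therefore lowers every index by one, which proves (a).

(b) The range of $Y_{1,\nu+1}-Y_{0,\nu}$ lies in $\mathcal L_\nu$. So the range
of the Hermitian operator $Q_\nu$ lies in $\mathcal L_{2k\nu}$, and
$Q_\nu J\ket j=0$ for $j<-(2k+1)\nu$. For $-(2k+1)\nu\le j<0$,
Eq.~\eqref{eq:M} shows that $K^\dagger J\ket j$ is supported on blocks between
$-M/2$ and $\nu-1$. Then $Y_{0,\nu}$ and $Y_{1,\nu+1}$ both annihilate
$J\ket j$. Both terms of $Q_\nu$ fix it, and they cancel.

(c) The operator $K^\dagger\mathcal I$ is supported on blocks $-\nu,\dots,\nu$,
and $J^\dagger\mathcal O$ on blocks $-2\nu,\dots,0$. Hence
$Y_{1,\nu+1}\mathcal I=0$ and $Y_{1,-\nu+1}\mathcal O=0$.
\end{proof}

We now obtain an exact formula for the error of the sweep at roots of unity.

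\begin{lemma}
\label{lem:defect}
For each $\omega$ with $\omega^M=1$, there is an operator $\mathcal D(\omega)$
of weight $16(\nu+1)\eta\sqrt M$ such that
\begin{equation}
\tilde P(\omega)-\lambda P(\omega)=\mathcal D(\omega)
\end{equation}
whenever $f$ is a Laurent polynomial of degree $d$. Its encoding takes
$O(\nu k)$ calls and no queries, even if $\omega$ is held in a quantum
register.
\end{lemma}

\begin{proof}
Put $G=\omega X^\dagger$ and $e=J\sum_j\omega^{-j}\ket j$. Then $e$ has weight
$\sqrt M$. Moreover $Ge=e$, and Eq.~\eqref{eq:banded} gives
$\mathcal O^\dagger e=\lambda\omega^\nu P(\omega)$. We show that the sweep
carries $Q_be$ to $Q_{b-1}e$, up to terms of small weight.

Fix $-\nu<b\le\nu$, and abbreviate
\begin{equation}
R_1=R_{0,b-1},\quad R_2=R_{0,b},\quad R_3=R_{1,b},\quad R_4=R_{1,b+1}.
\end{equation}
Thus $Q_b=R_4-R_2$, $Q_{b-1}=R_3-R_1$, and $V_b=(1-R_2)R_3+R_2G(1-R_3)$. Let
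$\Delta_{uv}=R_uR_v-R_{\min(u,v)}$. By Lemma~\ref{lem:nest} and its adjoint,
each $\Delta_{uv}$ has weight $\eta$. Writing
$\Delta=\Delta_{34}-\Delta_{32}$, we have
\begin{align}
R_3Q_b&=R_3-R_2+\Delta,\nonumber\\
(1-R_3)Q_b&=R_4-R_3-\Delta,\nonumber\\
(1-R_2)(R_3-R_2)&=R_3-R_2+\Delta_{22}-\Delta_{23},\nonumber\\
R_2G(R_4-R_3)e&=R_2(R_2-R_1)e=(R_2-R_1+\Delta_{22}-\Delta_{21})e .
\end{align}
The last line uses Lemma~\ref{lem:local}(a) and $Ge=e$. Together these give
\begin{equation}
\label{eq:onestep}
V_bQ_be=Q_{b-1}e+Z_be,\qquad
Z_b=2\Delta_{22}-\Delta_{23}-\Delta_{21}+(1-R_2-R_2G)\Delta .
\end{equation}
The operator $Z_b$ has weight $8\eta$.

At the start of the sweep, Lemma~\ref{lem:local}(b) gives
$Q_\nu e=Q_\nu A_0e$. Also $A_0e=\mathcal I+A_1e$, so
Lemma~\ref{lem:local}(c) yields
\begin{equation}
\label{eq:start}
\mathcal I=Q_\nu e+Z_{\nu+1}e,\qquad Z_{\nu+1}=R_{0,\nu}A_0-R_{1,\nu+1}A_1 .
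\end{equation}
At the end, Lemma~\ref{lem:local}(c) and $B_{-\nu}\mathcal O=\mathcal O$ yield
\begin{equation}
\label{eq:end}
\mathcal O^\dagger Q_{-\nu}=\mathcal O^\dagger+\mathcal O^\dagger Z_{-\nu},
\qquad Z_{-\nu}=-B_{-\nu}R_{0,-\nu}.
\end{equation}
By Lemma~\ref{lem:nest}, both boundary operators can be given weight $8\eta$.

Insert Eq.~\eqref{eq:start} into Eq.~\eqref{eq:sweep}, apply
Eq.~\eqref{eq:onestep} at each step, and finish with Eq.~\eqref{eq:end}. The
result is
\begin{equation}
\label{eq:defect}
\tilde P(\omega)-\lambda P(\omega)
=\omega^{-\nu}\,\mathcal O^\dagger\sum_{b=-\nu}^{\nu+1}
V_{-\nu+1}(\omega)\cdots V_{b-1}(\omega)\,Z_b\,e ,
\end{equation}
where the product is empty for $b\le-\nu+1$. We define $\mathcal D(\omega)$ as
the right-hand side, which makes sense for every $f$. It has $2\nu+2$ terms,
each of weight $8\eta\sqrt M$.

To encode it, hold $b$ in uniform superposition. Apply $e$, and then $Z_b$
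controlled on $b$. For $b'=\nu,\dots,-\nu+1$, apply $V_{b'}(\omega)$ controlled
on $b>b'$. This takes $O(\nu k)$ calls. The number $\omega$ enters only through
known phases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Laurent polynomials.} The difference $\tilde P-\lambda P$ has degree
$\nu<M/2$, so it is determined by its values at the $M$th roots of unity. For
every $w\in S^1$, Lemma~\ref{lem:defect} therefore gives
\begin{equation}
\label{eq:exact}
\lambda P(w)=\tilde P(w)-\sum_{\abs j\le\nu}w^j\,\frac1M
\sum_{\omega^M=1}\omega^{-j}\mathcal D(\omega).
\end{equation}
We encode the right-hand side as a linear combination of two branches, the
sweep and the correction. In the correction, $j$ and $\omega$ are held in
uniform superposition, and the weight is
\begin{equation}
\mu=(2\nu+1)\cdot16(\nu+1)\eta\sqrt M\le768\,\nu^2k^2\tau^2\sqrt M .
\end{equation}
The two branches share their queries. Indeed,
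$w^j=(w^{1/2})^{\nu+j}(w^{-1/2})^{\nu-j}$, so the correction can use the same
$2\nu$ gates $W^{L/2}$ as the sweep. Their direction is set by the flag in one
branch and by a comparison with $j$ in the other.

We have $T_k(1+\delta/3)\ge\frac12(1+\sqrt{2\delta/3})^k
\ge\frac12e^{k\sqrt\delta/2}$ and $M\le16k\nu$. Hence
$\mu=O\big((k\nu)^{5/2}e^{-k\sqrt\delta}\big)$. For a large enough absolute
constant $c$, the choice $k=\lceil c\,\delta^{-1/2}\ln(2\nu/\delta)\rceil$ makes
$\mu\le\delta/2$. Then $P(w)$ has weight $(1+\mu)/\lambda\le1+\delta$, which we
raise to exactly $1+\delta$. Lemma~\ref{lem:polyphase} turns this into an
exact encoding of $f(z)$.

\emph{Resources.} Preparing and unpreparing $\ket{u_z}$ takes $L$ queries, and
the gates $W^{L/2}$ take $\nu L$. Thus $D=(\nu+1)L$. There are $q=O(\nu k)$
calls, and $N=ML\le32kd$. Each call is accompanied by a bounded number of
Fourier transforms, comparisons and counter updates, costing $O(\log^2N)$
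gates. The $O(\nu)$ coefficient states cost $O(k)$ gates each. Sums and
products are nested to constant depth, so $O(\log N)$ ancillas suffice. The
only nontrivial classical data are the Chebyshev coefficients of $\rho$ and
$h$. They do not depend on $f$ and take $\mathrm{poly}(k)$ operations to
compute.

\emph{General functions.} Let $\Phi(f)$ be the block of the same circuit at a
fixed $z$. In Eqs.~\eqref{eq:sweep} and~\eqref{eq:defect}, the isometries $J$
and $K$ pair off through Eq.~\eqref{eq:JK}. So $\Phi(f)$ is a polynomial of
degree $q'=O(q)$ in the values $f(z_l)$ and their conjugates. It is bounded by
one on the ball $\norm f_\infty\le1$. By Markov's inequality~\cite{Che66}, its
derivative along any segment in this ball, parametrized by $[0,1]$, is at most
$2q'^2$.

Let $f$ and $p$ lie in the ball, with $\epsilon=\norm{f-p}_\infty>0$. The point
$f/(1+\epsilon)$ lies on the segment from $f$ to $0$, and also on the segment
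from $p$ to $(f-p)/\epsilon$. In both cases its parameter is
$\epsilon/(1+\epsilon)$. Hence $\abs{\Phi(f)-\Phi(p)}\le4q'^2\epsilon$.

Take $p=p_*/(1+E_d(f))$, where $p_*$ is a best approximation of degree $d$.
Then $p$ lies in the ball, $\epsilon\le2E_d(f)$, and
$(1+\delta)\Phi(p)=p(z)$. We conclude that
\begin{equation}
\abs{f(z)-(1+\delta)\Phi(f)}\le(2+16q'^2)\,E_d(f).\qedhere
\end{equation}
\end{proof}

To improve the error constant, we replace the oracle by one whose function is
much closer to a polynomial. This step makes no queries.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Let $N$ be the grid size of Theorem~\ref{thm:main} for degree $d+s$ and
parameter $\delta/3$. By Eq.~\eqref{eq:M}, $N\ge2(2d+s)$. Consider the discrete
de la Vall\'ee Poussin mean, whose case $s=2d$ is the kernel of
Ref.~\cite{Ala25}:
\begin{equation}
\label{eq:vp}
\mathcal Vf(z)=\frac1s\sum_{x=0}^{s-1}\sum_{x'=-d}^{d+s-1}
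z^{x'-x}\bra{x'}F\ket x=\frac1N\sum_lf(z_l)\,\kappa(z/z_l),
\end{equation}
where $\kappa(\zeta)=s^{-1}\sum_{x,x'}\zeta^{x'-x}$. The kernel has degree
$d+s-1$, and its coefficients equal one at frequencies $\abs n\le d$. So
$\mathcal V$ fixes Laurent polynomials of degree $d$.

The first expression in Eq.~\eqref{eq:vp} is $\beta$ times a matrix element of
$F$ between unit vectors. Hence $\norm{\mathcal V}\le\beta$. Preparing these
vectors controlled on an index $l$ also encodes the diagonal operator
$\mathrm{diag}(\mathcal Vf(z_l))$ with weight $\beta$, using one call and
$O(\log^2N)$ gates.

For $\abs\theta\le\pi$, the two geometric sums in $\kappa$ give
\begin{equation}
\abs{\kappa(e^{i\theta})}\le
\min\{2d+s,\ \pi/\abs\theta,\ \pi^2/(s\theta^2)\}.
\end{equation}
This majorant decreases in $\abs\theta$, and its mean over the circle is at
most $2+2\ln\beta$. Its average over any rotated grid exceeds the mean by at
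most $2(2d+s)/N\le1$. Thus $\norm{\mathcal V}\le\Lambda$. With $E=E_d(f)$, it
follows that
\begin{equation}
\label{eq:lebesgue}
\norm{f-\mathcal Vf}_\infty\le(1+\Lambda)E .
\end{equation}

The function $y=(\mathcal Vf-f)/(1+\beta)$ has a diagonal encoding with two
calls, and $\abs y\le\min\{1,E\}$. Let $n$ be the least odd integer with
$n\ge2(1+\beta)/\delta$, and write $\abs y=\sin\phi$. Applying $(n-1)/2$ rounds
of oblivious amplitude amplification~\cite{GSLW19} gives a diagonal encoding of
\begin{equation}
y_n=y\,\frac{\sin n\phi}{\sin\phi}=y\sum_{\abs u\le(n-1)/2}\cos2u\phi .
\end{equation}
Since $1-\cos2u\phi\le2u^2\abs y^2$, we have $\abs{y_n-ny}\le n^3E^3/6$.

Put $\delta'=(1+\beta)/n\le\delta/2$. The convex combination
$f'=(f+\delta'y_n)/(1+\delta')$ has a diagonal encoding with $O(n)$ calls.
Because $f+\delta'ny=\mathcal Vf$,
\begin{equation}
\label{eq:cubic}
\norm{(1+\delta')f'-\mathcal Vf}_\infty\le(1+\beta)n^2E^3/6 .
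\end{equation}
In particular, $E_{d+s}(f')=O(\beta n^2E^3)$.

Now apply Theorem~\ref{thm:main} to $f'$. This encodes $(1+\delta')f'(U)$ with
normalization $(1+\delta')(1+\delta/3)\le1+\delta$ and error
$O(\nu^2k^2\beta n^2E^3)$. It makes $q=\Theta(\nu kn)$ calls to $U_{f,N}$.
Adding the errors in Eqs.~\eqref{eq:lebesgue} and~\eqref{eq:cubic} completes
the proof.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

We take $U$ to be the scalar $e^{i\theta}$ and fix the input state. All output
amplitudes are then trigonometric polynomials of degree $D$ in $\theta$. Write
$\theta_l=2\pi l/N$. We use Bernstein's inequality~\cite{Che66}: a
trigonometric polynomial of degree $q$ satisfies
$\sup\norm{\Gamma'}\le q\sup\norm\Gamma$. It holds for vector-valued
polynomials by duality.

The idea of part (i) is to study the rejected part of the output. Where
$\abs f=1$, this part must nearly vanish. That forces the circuit to
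concentrate more sharply in $\theta$ than degree $D$ allows.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
If $D<d$, the block has no Fourier component along $f=z^d$, and the error is
at least one. So $D\ge d$. The functions $f=\pm1$ show that $q\ge1$. If
$q\sqrt\delta>1/500$, we are done, so assume $q\sqrt\delta\le1/500$.

For angles $\varphi_l$ and signs $\epsilon_l=\pm1$, consider the oracles
\begin{equation}
O(t)=\sum_l\ket l\!\bra l\otimes
\exp\big[it(\cos\varphi_l\,\sigma_z+\epsilon_l\sin\varphi_l\,\sigma_x)\big].
\end{equation}
They encode the values $\cos t+i\sin t\cos\varphi_l$. Let $\Gamma(t,\theta)$ be
the component of the output in which the ancillas are not all zero. It is a
trigonometric polynomial of degree $q$ in $t$. Since $O(0)=1$,
\begin{equation}
\label{eq:deriv}
\partial_t\Gamma(0,\theta)=\sum_l\big[\cos\varphi_l\,u_l(\theta)
+\epsilon_l\sin\varphi_l\,v_l(\theta)\big].
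\end{equation}
The vectors $u_l$ and $v_l$ have degree $D$ in $\theta$ and do not depend on
the angles or signs.

Whenever $O(t)$ encodes an admissible polynomial $f$, the block is within
$2\delta$ of $f(e^{i\theta})$. The squared norms then differ by at most
$4\delta$, so
\begin{equation}
\label{eq:reject}
\Big|\,\norm{\Gamma(t,\theta)}-\sqrt{1-\abs{f(e^{i\theta})}^2}\,\Big|
\le2\sqrt\delta .
\end{equation}
We fix $\theta$ and use this bound for two choices of the angles.

First, let $\varphi_l=d(\theta_l-\theta)$. The oracle encodes
$f(e^{i\theta'})=\cos t+i\sin t\cos d(\theta'-\theta)$, which has modulus one
at $\theta'=\theta$. So $\norm{\Gamma(t,\theta)}\le2\sqrt\delta$ for every $t$,
and Bernstein's inequality gives
$\norm{\partial_t\Gamma(0,\theta)}\le2q\sqrt\delta$. Squaring and averaging
Eq.~\eqref{eq:deriv} over the signs yields
\begin{equation}
\label{eq:upper}
\sum_l\sin^2\!\big(d(\theta_l-\theta)\big)\norm{v_l(\theta)}^2\le4q^2\delta .
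\end{equation}

Second, let $\varphi_l=\pi/2$, so that $f$ is the constant $\cos t$. The
quotient $\Xi(t)=(\Gamma(t,\theta)-\Gamma(0,\theta))/(e^{it}-1)$ is a
trigonometric polynomial of degree $q$. For $1/(8q)\le\abs t\le\pi$,
Eq.~\eqref{eq:reject} gives
\begin{equation}
\big|\norm{\Xi(t)}-\cos(t/2)\big|\le\frac{2\pi\sqrt\delta}{\abs t}
\le16\pi q\sqrt\delta<\frac18 .
\end{equation}
Let $\xi=\sup_t\norm{\Xi(t)}$. Bernstein's inequality gives $\xi\le9/8+\xi/8$,
that is, $\xi\le9/7$. Using it again,
\begin{equation}
\norm{\partial_t\Gamma(0,\theta)}=\norm{\Xi(0)}
\ge\cos\frac1{16}-\frac18-\frac9{56}>\frac12 .
\end{equation}
Averaging over the signs now yields
\begin{equation}
\label{eq:mass}
\sum_l\norm{v_l(\theta)}^2\ge\frac14 .
\end{equation}

Finally, compress multiplication by $\sin^2(d(\theta_l-\theta))$ to the
frequencies $-D,\dots,D$. It splits into tridiagonal blocks of size
$r\le D/d+1$, with diagonal entries $1/2$ and off-diagonal entries of modulus
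$1/4$. Such a block has least eigenvalue
$\sin^2\frac\pi{2(r+1)}\ge(r+1)^{-2}$. Integrating Eqs.~\eqref{eq:upper}
and~\eqref{eq:mass} over $\theta$ therefore gives
$4q^2\delta\ge\frac14(D/d+2)^{-2}$. Since $D\ge d$, this implies
$qD\ge d/(12\sqrt\delta)$.
\end{proof}

Part (ii) reduces, by linearization, to the classical averaging argument for
polynomial projections~\cite{Che66}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) and (iii)]
(ii) As before, $D\ge d$. We may assume $D<3d$, since otherwise the bound is
trivial. Encode $tf$ by the blocks
\begin{equation}
\begin{pmatrix}tf(z_l)&-\sqrt{1-t^2\abs{f(z_l)}^2}\\
\sqrt{1-t^2\abs{f(z_l)}^2}&t\overline{f(z_l)}\end{pmatrix}.
\end{equation}
Let $\mathcal Pf$ be $\alpha$ times the derivative of the accepted amplitude at
$t=0$. The map $\mathcal P$ is real-linear, its values have degree $D$, and
\begin{equation}
\norm{\mathcal Pf}_\infty\le\alpha q\norm f_\infty,\qquad
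\norm{f-\mathcal Pf}_\infty\le\Lambda'E_d(f).
\end{equation}
The map $f\mapsto(\mathcal Pf-i\mathcal P(if))/2$ obeys the same bounds, so we
may take $\mathcal P$ to be complex-linear.

Let $m_n$ be the coefficient of $z^n$ in $\mathcal Pz^n$. Then $m_n=1$ for
$\abs n\le d$, and $m_n=0$ for $\abs n>D$. For $p=\sum_np_nz^n$, apply
$\mathcal P$ to $p(\zeta\,\cdot)$, evaluate at $\bar\zeta$, and average over
$\zeta\in S^1$. This gives
\begin{equation}
\Big|\sum_nm_np_n\Big|\le\alpha q\norm p_\infty,\qquad
\Big|p(1)-\sum_nm_np_n\Big|\le\Lambda'\norm p_\infty .
\end{equation}
Choose $p=\sum_{u=D-d+1}^{2d}(z^{d-u}-z^{d+u})/u$. The partial sums of
$\sum_u\sin(u\theta)/u$ are bounded by $2$, so $\norm p_\infty\le8$. Also
$p(1)=0$ and $\sum_nm_np_n=\sum_{u=D-d+1}^{2d}1/u\ge\ln\frac{2d+1}{D-d+1}$.
This proves (ii).

(iii) The polynomial $p(e^{i\theta})=\sqrt2\cos(d\theta+\pi/4)$ equals $\pm1$
on the grid of size $4d$. Encode $p\sin t$ by the rotations with diagonal
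entries $p(z_l)\sin t$ and off-diagonal entries $\mp\cos t$. For small $t$,
exactness says that the accepted amplitude is $p(z)\sin t/\alpha$. Both sides
are trigonometric polynomials in $t$, so they also agree at $t=\pi/2$. Hence
$\alpha\ge\norm p_\infty=\sqrt2$.
\end{proof}

\section{Applications to Hermitian matrices and singular values}
\label{sec:fhm}

Let $\mathcal R=2\ket{0^m}\!\bra{0^m}-1$ and $U=\mathcal RU_H$. We use the
following standard consequence of qubitization~\cite{LC19}, proved in this form
in Sec.~IV of Ref.~\cite{Ala25}. If $U_H$ is self-inverse and
$f(e^{i\theta})=g(\cos\theta)$, then $\bra{0^m}f(U)\ket{0^m}=g(H)$.

\begin{proof}[Proof of Theorem~\ref{thm:fhm}]
Apply Theorem~\ref{thm:main} or Theorem~\ref{thm:error} to $U$. Taking the
$\ket{0^m}$ block does not increase the error. The circuit contains $D-2$
gates $W$, one c-$U$ and one c-$U^\dagger$. Since $U^\dagger=U_H\mathcal R$,
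each $W$ is one uncontrolled $U_H$ between two controlled
reflections~\cite{BMPW24}. Each reflection costs $O(m)$ gates.
\end{proof}

The leading constant is optimal. For
$U_H=\cos\theta\,\sigma_z+\sin\theta\,\sigma_x$, a circuit with $D$ uses of
$U_H$ has a block of degree $D$ in $\theta$. Approximating $g=T_d$ with error
below $1/2$ therefore needs $D\ge d$.

If $U_H$ is not self-inverse, we replace it by
$\ket0\!\bra1\otimes U_H+\ket1\!\bra0\otimes U_H^\dagger$, with the new qubit in
$\ket+$. The cost is then $D$ uses each of c-$U_H$ and c-$U_H^\dagger$, compared
with $4d-1$ each in Ref.~\cite{Ala25}.

As an example, take $g(x)=e^{itx}$ with $t>0$. Shifting the contour by $y>0$
bounds the $n$th Fourier coefficient of $e^{it\cos\theta}$ by
$e^{t\sinh y-\abs ny}$. Let $d\ge(1+\gamma)t$ and $y=\sqrt\gamma\le1$. Since
$\sinh y\le y+y^3/5$, summing the tail gives
\begin{equation}
E_d(f)\le2\gamma^{-1/2}e^{-4\gamma^{3/2}t/5}.
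\end{equation}
With $\gamma=\delta=1/\log t$, Theorem~\ref{thm:fhm} simulates $H$ for time $t$
with $(1+o(1))t$ uses of $U_H$, normalization $1+o(1)$, and error
$e^{-t^{1-o(1)}}$. For this particular function, the same leading constant is
known from Refs.~\cite{BMPW24,Low26}. Here it comes from a circuit that serves
every function.

For singular value transformation of a block-encoded matrix $A$, apply
Theorem~\ref{thm:fhm} to $\ket1\!\bra0\otimes A+\ket0\!\bra1\otimes A^\dagger$.
For even $g$ the transformed matrix is a diagonal block of the result, and for
odd $g$ it is an off-diagonal block~\cite{GSLW19}. The normalization and error
are unchanged.

\section{Conclusion}
\label{sec:conclusion}

Avoiding angle finding costs nothing at leading order, in either queries or
normalization. One circuit, independent of the function, encodes every bounded
Laurent polynomial of degree $d$ exactly with $(1+o(1))d$ queries,
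normalization $1+o(1)$, and polylogarithmic overhead. It calls the function
oracle more than once, and Theorem~\ref{thm:lower} shows that it must.

We have not optimized the constants in the number of calls, and we claim no
practical advantage at small $d$. The dependence on $\gamma$ also remains open.
Our circuit makes $\tilde O(1/\gamma)$ calls at fixed $\delta$, whereas our
lower bound is $\Omega(\log(1/\gamma))$. In particular, we do not know whether
exactly $d$ queries can be combined with $\mathrm{polylog}(d)$ calls.

\end{document}
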